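\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\GSE}{\mathsf{GSE}}
\newcommand{\bal}{\mathsf{bal}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Color symmetry in the Potts spin glass:\\ three colors at all temperatures, and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
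\maketitle

\begin{abstract}
We prove that the Potts spin glass with $\kappa=3$ colors preserves color symmetry at every $\beta\in[0,\infty]$. This disproves the conjecture that the symmetry breaks at zero temperature for all $\kappa\ge3$. For $\kappa=3,4$, the balanced and unconstrained free energies both take the paramagnetic value exactly when $\beta\le\kappa/\sqrt2$. For every $\kappa\ge5$, color symmetry breaks on an explicit interval. For large $\kappa$ there is a single critical inverse temperature, equal to $\rho_*^{-1}\log\kappa+o(1)$, where $\rho_*$ is a Gaussian densest subgraph constant.
\end{abstract}

\section{Introduction and main results}

Fix $\kappa\ge3$ and identify the color $a\in[\kappa]$ with the basis vector $e_a\in\R^\kappa$. Given i.i.d.\ standard normal variables $(g_{ij})$, the Potts spin glass has Hamiltonian
\[
H_N(\sigma)=\frac1{\sqrt N}\sum_{i,j\in[N]}g_{ij}\1\{\sigma_i=\sigma_j\},\qquad\sigma\in[\kappa]^N.
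\]
Let $\mathcal D_\kappa$ be the simplex of probability vectors on $[\kappa]$, and let $u=\kappa^{-1}\1$ be its center. For rational $d\in\mathcal D_\kappa$, let $\Sigma^d$ be the set of configurations that give color $a$ to exactly $d_aN$ sites. Set
\[
F(\beta)=\lim_{N\to\infty}\frac1N\e\log\sum_{\sigma\in[\kappa]^N}e^{\beta H_N(\sigma)},\qquad
F(\beta,d)=\lim_{N\to\infty}\frac1N\e\log\sum_{\sigma\in\Sigma^d}e^{\beta H_N(\sigma)},
\]
where the second limit runs over those $N$ for which $\Sigma^d\neq\emptyset$. By Panchenko \cite{Pan18a} and Bates--Sohn \cite[Theorem 1.7 and Lemma E.4]{BS24}, these limits exist, $F(\beta,\cdot)$ extends continuously to $\mathcal D_\kappa$, and
\begin{equation}\label{eq:max}
F(\beta)=\max_{d\in\mathcal D_\kappa}F(\beta,d).
\end{equation}
These functions are convex and nondecreasing in $\beta$. The unconstrained and balanced ground state energies are $\GSE_\kappa=\lim_{\beta\to\infty}F(\beta)/\beta$ and $\GSE_\kappa^\bal=\lim_{\beta\to\infty}F(\beta,u)/\beta$.

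\begin{definition}
Color symmetry is preserved at $\beta<\infty$ if $F(\beta)=F(\beta,u)$, and at $\beta=\infty$ if $\GSE_\kappa=\GSE^\bal_\kappa$. It is broken otherwise.
\end{definition}

Color symmetry was once expected to hold for all $\kappa$ and $\beta$; see \cite{BS24}. Mourrat \cite{Mou25} showed that it fails at some temperatures when $\kappa\ge58$. In the other direction, put
\[
c_\kappa=\frac{\kappa-1}{\kappa-2}\log(\kappa-1),\qquad\beta_\kappa^2=\kappa c_\kappa\min\Bigl\{1,\frac2{\kappa-2}\Bigr\}.
\]
Kim \cite{Kim26} proved that for $\beta<\beta_\kappa$,
\begin{equation}\label{eq:para}
F(\beta)=F(\beta,u)=A(\beta):=\log\kappa+\frac{\beta^2(\kappa-1)}{2\kappa^2}.
\end{equation}
Here $\beta_3\approx2.04$, $\beta_4\approx2.57$, and $\beta_\kappa\sim\sqrt{2\log\kappa}$ as $\kappa\to\infty$. Kim also showed that color symmetry breaks at $\beta=\infty$ for $\kappa\ge56$. In line with the physics literature \cite{SPR95,CPR12}, he conjectured the same for all $\kappa\ge3$, and he asked whether there is a critical temperature.

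Our main theorem removes the temperature restriction for three colors.

\begin{theorem}\label{thm:three}
For $\kappa=3$, color symmetry is preserved at every $\beta\in[0,\infty]$.
\end{theorem}

\begin{remark}
In particular $\GSE_3^\bal=\GSE_3\ge\GSE_2^\bal$. So the inequality $\GSE^\bal_\kappa>\GSE^\bal_{\kappa+1}$, also conjectured in \cite{Kim26}, fails at $\kappa=2$. By \cite[Theorem 1.3]{BS24}, the unconstrained three-color free energy is given at every temperature by a Parisi formula with a scalar order parameter.
\end{remark}

The next result gives the exact range of \eqref{eq:para} for three and four colors.

\begin{theorem}\label{thm:exact}
For $\kappa\in\{3,4\}$, the identity \eqref{eq:para} holds if and only if $\beta\le\kappa/\sqrt2$.
\end{theorem}

To treat more colors, write $H_N(S)=N^{-1/2}\sum_{i,j\in S}g_{ij}$ for $S\subseteq[N]$, and define
\begin{equation}\label{eq:rho}
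\rho_{N,k}=\frac1k\,\e\max_{|S|=k}H_N(S),\qquad\rho_*=\sup_{1\le k\le N<\infty}\rho_{N,k}\in\bigl(0,\sqrt{2\log2}\,\bigr].
\end{equation}

\begin{theorem}\label{thm:many}
Let $\kappa\ge5$, and let $\hat\beta_\kappa$ be the infimum of the $\beta$ at which color symmetry is broken.
\begin{enumerate}
\item[(a)] Color symmetry is broken on the nonempty interval $\kappa/\sqrt{\kappa-2}\le\beta<\sqrt{\kappa c_\kappa}$.
\item[(b)] We have $\beta_\kappa<\hat\beta_\kappa<\kappa/\sqrt{\kappa-2}$, and \eqref{eq:para} holds for all $\beta\le\hat\beta_\kappa$.
\item[(c)] As $\kappa\to\infty$, we have $\hat\beta_\kappa=\rho_*^{-1}\log\kappa+o(1)$. For all sufficiently large $\kappa$, color symmetry is broken at every $\beta\in(\hat\beta_\kappa,\infty]$.
\end{enumerate}
\end{theorem}

\paragraph{Open problems.} The following questions are not settled here.
\begin{enumerate}
\item Is color symmetry preserved for $\kappa=4$ and $\beta>2\sqrt2$? This is the only $\kappa$ for which we do not decide whether the symmetry ever breaks.
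\item Is color symmetry broken on all of $(\hat\beta_\kappa,\infty]$ for every $\kappa\ge5$?
\end{enumerate}

\subsection{Proof sketch}

For $\kappa=3$, we turn each trial order parameter of the balanced model into one for an arbitrary profile $d$. The new path first runs in a single direction, with its exponents halved, and is isotropic afterwards. It remains to compare the radial and tangential second derivatives of the planar Parisi solution along a line through the origin. The comparison can fail at a single point, but it holds after pairing $x$ with $-x$ (Proposition~\ref{prop:pair}). We derive it from a system of differential inequalities that is preserved by both steps of the Parisi recursion (Lemma~\ref{lem:cone}).

For Theorem~\ref{thm:exact}, the balanced model reduces to an inequality for a Gaussian channel. Unbalanced profiles with four colors are excluded by comparison with a spherical model. For Theorem~\ref{thm:many}, we show that the quenched and annealed free energies agree to third order near $u$. When $\kappa$ is large, the transition occurs once a color can profitably occupy a dense subgraph.

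\paragraph{Related work.}
Dey--Kang \cite{DK26} proved central limit theorems for the unconstrained model in the same range $\beta<\beta_\kappa$. Chen \cite{Che25} studied color symmetry under an added ferromagnetic or antiferromagnetic interaction. The special role of $\kappa=4$ was anticipated in physics; see \cite{SPR95} and the discussion in \cite{Mou25}.

Several of our tools are borrowed. The centering of the Hamiltonian is that of \cite{Kim26}. Halving the exponents on part of a path is modeled on Talagrand's bound for two coupled replicas \cite{Tal06}, and reflection arguments for the scalar Parisi equation appear in \cite{Pan05}. The proof of Lemma~\ref{lem:balanced} adapts the convexity argument of Auffinger--Chen \cite{AC15}. Lemma~\ref{lem:near} uses the quadratic coupling of Guerra--Toninelli \cite{GT02}, and Lemma~\ref{lem:sphere} rests on a standard spherical integral \cite{GM05}. Lemma~\ref{lem:channel} also follows from the computer-assisted inequalities of Sly \cite{Sly11} and Mossel--Sly--Sohn \cite{MSS22}; we give short proofs by hand.

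\section{Proof of Theorem~\ref{thm:three}}\label{sec:three}

We begin with notation valid for all $\kappa$. Let $P=I-\kappa^{-1}\1\1^\intercal$ be the projection onto $V=\1^\perp$, and let $\|\cdot\|$ be the Frobenius norm. The centered Hamiltonian
\[
\bar H_N(\sigma)=N^{-1/2}\sum_{i,j}g_{ij}\,\sigma_i^\intercal P\sigma_j
\]
differs from $H_N$ by a centered variable that does not depend on $\sigma$, so it has the same free energies. Its covariance is $N\|\bar R(\sigma,\sigma')\|^2$, where $\bar R(\sigma,\sigma')=N^{-1}\sum_iP\sigma_i(P\sigma'_i)^\intercal$. On $\Sigma^d$, the self-overlap $\bar R(\sigma,\sigma)$ equals $C_d:=P\operatorname{diag}(d)P$.

Let $(Q_t)_{t\in[0,1]}$ be a continuous, piecewise linear, nondecreasing path of symmetric operators on $V$ with $Q_0=0$. Let $m:[0,1]\to[0,1]$ be a nondecreasing step function. Let $\Phi$ be the solution on $[0,1]\times V$, given by the Cole--Hopf transformation, of
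\[
\partial_t\Phi+\beta^2\operatorname{tr}\bigl[\dot Q_t\bigl(\nabla^2\Phi+m(t)\nabla\Phi\nabla\Phi^\intercal\bigr)\bigr]=0,\qquad\Phi(1,x)=\log\sum_ae^{x_a},
\]
and put
\[
\cP(Q,m)=\Phi(0,0)-\frac{\beta^2}2\int_0^1m(t)\,\mathrm d\|Q_t\|^2.
\]
We use two known results:
\begin{align}
F(\beta,d)&\le\cP(Q,m)\quad\text{whenever }Q_1=C_d,\label{eq:guerra}\\
F(\beta,u)&=\inf_m\cP(Q^\star,m),\quad\text{where }Q^\star_t=tP/\kappa.\label{eq:BS}
\end{align}
The first is Guerra's interpolation bound for vector spins \cite{Pan18b}, applied to the spins $Pe_a$ with zero Lagrange multiplier. The second is \cite[Theorem 1.3]{BS24}, where the multiplier is shown to vanish. The paths in \cite{BS24} contain an additional constant matrix $\kappa^{-2}\1\1^\intercal$, which does not affect the functional. By continuity, \eqref{eq:BS} may be restricted to $m>0$.

For the rest of this section, $\kappa=3$. Let $T_t=e^{t\Delta}$ be the heat semigroup on $\R^3$. Let $\cG$ be the smallest class of functions that contains $e^{x_1}+e^{x_2}+e^{x_3}$ and is closed under positive constant multiples and the two operations
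\[
G\mapsto T_tG\quad(t>0),\qquad G\mapsto G^s\quad(0<s<1).
\]
Each $G\in\cG$ is positive, smooth and symmetric. It has a \emph{degree} $\mu>0$, meaning that $G(x+r\1)=e^{\mu r}G(x)$. Our main estimate is the following.

\begin{proposition}\label{prop:pair}
Let $G\in\cG$. Let $(v,v^\perp)$ be an orthonormal basis of $V$ with $v_1\ge v_2\ge v_3$ and $v_2\le0$. Put $\Theta(r)=(\partial_v^2\log G-\partial_{v^\perp}^2\log G)(rv)$. Then for all $r>0$,
\[
G(rv)\ge G(-rv),\qquad\Theta(-r)\le0,\qquad G(rv)\Theta(r)+G(-rv)\Theta(-r)\le0.
\]
\end{proposition}

We first deduce the theorem from it.

\begin{proof}[\bf Proof of Theorem~\ref{thm:three}]
Fix $0<\beta<\infty$, a profile $d$, and a nondecreasing step function $m$ with values in $(0,1]$. It suffices to show that $F(\beta,d)\le\cP(Q^\star,m)$. Indeed, \eqref{eq:max} and \eqref{eq:BS} then give $F(\beta)=F(\beta,u)$, and the case $\beta=\infty$ follows on dividing by $\beta$.

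Let $\Phi$ be the solution associated with $(Q^\star,m)$, so that
\begin{equation}\label{eq:PDE3}
\partial_t\Phi+\tfrac{\beta^2}3\bigl(\Delta\Phi+m(t)|\nabla\Phi|^2\bigr)=0\quad\text{on }V.
\end{equation}
Extend it by $\Phi(t,x+r\1)=\Phi(t,x)+r$. On functions having a degree, the heat flows of $V$ and $\R^3$ differ by a constant factor. Hence $e^{m(t)\Phi(t,\cdot)}\in\cG$ for every $t$.

\emph{The trial path.} The operator $C_d$ on $V$ is positive semidefinite with trace $2/3$. Therefore
\[
C_d=\tfrac{1-\tau}3P+\tfrac{2\tau}3vv^\intercal
\]
for some $\tau\in[0,1]$ and some unit vector $v\in V$. After permuting the colors and changing the sign of $v$, we may assume that $v$ is as in Proposition~\ref{prop:pair}. Define
\[
(Q_t,\tilde m(t))=\begin{cases}\bigl(\frac{2t}3vv^\intercal,\ \frac12m(t)\bigr),&t<\tau,\\[2pt]\bigl(\frac{2\tau}3vv^\intercal+\frac{t-\tau}3P,\ m(t)\bigr),&t\ge\tau.\end{cases}
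\]
Then $Q_1=C_d$ and $\tilde m$ is nondecreasing. On both pieces, $\tilde m\,\mathrm d\|Q_t\|^2=\frac49t\,m\,\mathrm dt=m\,\mathrm d\|Q_t^\star\|^2$.

Write $\phi(t,r)=\Phi(t,rv)$. For $\theta\in[0,\tau]$, let $U^\theta$ solve
\[
\partial_tU+\tfrac{2\beta^2}3\bigl(\partial_r^2U+\tfrac12m(t)(\partial_rU)^2\bigr)=0\quad\text{on }[0,\theta]\times\R,\qquad U(\theta,\cdot)=\phi(\theta,\cdot).
\]
Then \eqref{eq:guerra} gives
\[
F(\beta,d)\le\cP(Q,\tilde m)=\cP(Q^\star,m)+U^\tau(0,0)-U^0(0,0).
\]
So it is enough to show that the continuous function $\theta\mapsto U^\theta(0,0)$ is nonincreasing.

\emph{The derivative in $\theta$.} Suppose that $\theta$ is not a jump of $m$. Choose $0=t_0<\dots<t_{k+1}=\theta$ with $m=m_j$ on $(t_j,t_{j+1})$, and write $U_j=U^\theta(t_j,\cdot)$. Then
\[
e^{m_jU_j/2}=p_j*e^{m_jU_{j+1}/2},
\]
where $p_j$ is the centered Gaussian density with variance $\frac43\beta^2(t_{j+1}-t_j)$. All derivatives of $\phi$ in $r$ are bounded, so we may differentiate this recursion. We obtain
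\[
\frac{\mathrm d}{\mathrm d\theta}U^\theta(0,0)=\int\psi_k\,e^{m_k\phi/2}\Bigl[\partial_t\phi+\tfrac{\beta^2}3\bigl(2\partial_r^2\phi+m_k(\partial_r\phi)^2\bigr)\Bigr](\theta,r)\,\mathrm dr,
\]
where $\psi_0$ is a positive multiple of $p_0$ and $\psi_j=p_j*(e^{-(m_j-m_{j-1})U_j/2}\psi_{j-1})$.

Let $G=e^{m_k\Phi(\theta,\cdot)}\in\cG$, and let $\Theta$ be as in Proposition~\ref{prop:pair}. By \eqref{eq:PDE3}, the square bracket equals
\[
\tfrac{\beta^2}3\bigl(\partial_v^2\Phi-\partial_{v^\perp}^2\Phi-m_k(\partial_{v^\perp}\Phi)^2\bigr)(\theta,rv)\le\frac{\beta^2}{3m_k}\Theta(r).
\]
With $\omega(r)=\psi_k(r)G(rv)^{-1/2}\ge0$, this gives
\begin{equation}\label{eq:deriv}
\frac{\mathrm d}{\mathrm d\theta}U^\theta(0,0)\le\frac{\beta^2}{3m_k}\int\omega(r)G(rv)\Theta(r)\,\mathrm dr.
\end{equation}

Say that $f$ \emph{leans right} if $f(r)\ge f(-r)$ for all $r>0$, and \emph{leans left} if the reverse holds. Each property is preserved by centered Gaussian convolution, by composition with increasing maps, and by products of nonnegative functions. By Proposition~\ref{prop:pair}, $\phi(\theta,\cdot)$ leans right, and hence so does every $U_j$. Since $m_j\ge m_{j-1}$, every $\psi_j$ leans left, and so does $\omega$. For $r>0$, the other two inequalities of Proposition~\ref{prop:pair} now give
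\[
\omega(r)G(rv)\Theta(r)+\omega(-r)G(-rv)\Theta(-r)\le\omega(r)\bigl[G(rv)\Theta(r)+G(-rv)\Theta(-r)\bigr]\le0.
\]
Thus the right-hand side of \eqref{eq:deriv} is nonpositive.
\end{proof}

We turn to the proof of Proposition~\ref{prop:pair}. For $G\in\cG$ of degree $\mu$, write
\[
G_a=\partial_aG>0,\qquad K_{ab}=-\partial_a\partial_bG\quad(a\ne b),\qquad D_{ab}=\partial_a-\partial_b.
\]
By homogeneity,
\begin{equation}\label{eq:euler}
G_1+G_2+G_3=\mu G,\qquad\partial_1G_1=\mu G_1+K_{12}+K_{13}.
\end{equation}
For every multi-index $\alpha$ we have $|\partial^\alpha G_a|\le C_\alpha G_a$ for some constant $C_\alpha$, because both operations preserve this property. In particular, all derivatives of $\log G_a$ of positive order are bounded, uniformly along the heat flow.

Let $\cW=\{x_1\ge x_2\ge x_3\}$ and $w=w(x)=(x_2-x_3,\ x_3-x_1,\ x_1-x_2)$. In the interior of $\cW$, the inequality $w\cdot f\ge0$ says that $f_c$ is a convex function of $x_c$. Put
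\[
K=(K_{23},K_{13},K_{12}),\qquad J=(G_2G_3,\,G_1G_3,\,G_1G_2),
\]
and let $\cV(\xi)=(\xi_1-\xi_2)(\xi_1-\xi_3)(\xi_2-\xi_3)=\sum_{\rm cyc}\xi_1\xi_2(\xi_1-\xi_2)$.

\begin{lemma}\label{lem:cone}
Every $G\in\cG$ has the following properties and, by symmetry, their images under permutations of the coordinates.
\begin{enumerate}
\item[(i)] On $\R^3$: $K_{bc}\ge0$ and $\partial_b\partial_c\log G_a\ge0$, for all $a$ and all $b\neq c$.
\item[(ii)] On $\{x_1\ge x_2\}$: $G_1\ge G_2$, \ $K_{13}\ge K_{23}$, \ $G_1K_{23}\ge G_2K_{13}$, \ and $D_{12}K_{12}\le0$.
\item[(iii)] On $\cW$: $w\cdot\nabla G\ge0$, \ $\cV(\partial)G\ge0$, \ $w\cdot K\ge0$, \ and $w\cdot J\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: the inequality $w\cdot J\ge0$ follows from (ii).} Put $k_c=K_{ab}/(G_aG_b)$ for $\{a,b,c\}=\{1,2,3\}$. The third inequality of (ii) gives $k_1\ge k_2\ge k_3$ on $\cW$. By \eqref{eq:euler} and $w\cdot x=0$,
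\[
\sum_cw_c\,x\cdot\nabla\log G_c=\sum_ck_cy_c,\qquad\text{where }y_c=(x_a-x_b)(w_aG_b-w_bG_a).
\]
We have $y_1+y_2+y_3=0$, since $w\cdot\1=w\cdot x=0$. On $\cW$ we have $w_1,w_3\ge0\ge w_2$, so $y_1\le0\le y_3$. Therefore
\[
\sum_ck_cy_c=(k_1-k_2)y_1+(k_3-k_2)y_3\le0.
\]
It follows that $r\mapsto\sum_cw_c(x)\log G_c(rx)$ is nonincreasing on $[0,\infty)$. It vanishes at $r=0$, so $\sum_cw_c\log G_c\le0$. The weighted AM--GM inequality then gives $\sum_cw_c/G_c\ge0$, which is the claim.

The remaining inequalities hold for $G=\sum_ae^{x_a}$, since then $K=0$, $\cV(\partial)G=0$ and $\log G_a=x_a$. We show that both operations preserve them.

\emph{Step 2: the heat flow.} Positivity of $K_{bc}$ is clearly preserved. The other part of (i) says that $G_a$ is log-supermodular. The heat kernel is log-supermodular on $\R^3\times\R^3$, and this property passes to products and marginals \cite{KR80}. So (i) is preserved.

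The functions $G_1-G_2$, $K_{13}-K_{23}$ and $D_{12}K_{12}$ solve the heat equation and are odd under $x_1\leftrightarrow x_2$. By reflection, they keep their signs on $\{x_1\ge x_2\}$.

The functions $w\cdot\nabla G$, $\cV(\partial)G$ and $w\cdot K$ are odd under every transposition. If such a function is nonnegative on $\cW$, then so is its image under $T_t$, because the Dirichlet heat kernel of $\cW$ is nonnegative. The operators $\cV(\partial)$ and $w\cdot\nabla$ commute with $T_t$, the latter because it generates rotations. Moreover $x_aT_tf=T_t(x_af)-2tT_t\partial_af$ and $\sum_{\rm cyc}D_{12}K_{12}=-\cV(\partial)G$. Hence
\[
w\cdot T_tK=T_t(w\cdot K)+2t\,T_t\bigl(\cV(\partial)G\bigr).
\]
So (iii) is preserved, apart from its last inequality, which is covered by Step 1.

It remains to treat the third inequality of (ii). Along the flow, put $\ell^a=\log G_a$, $\Lambda=\ell^1-\ell^2$ and $\Xi=\ell^1+\ell^2$, and denote their derivatives by subscripts. We must show that
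\[
\chi:=\Lambda_3=K_{23}/G_2-K_{13}/G_1
\]
stays nonnegative on $\{x_1\ge x_2\}$. We have $\partial_t\Lambda=\Delta\Lambda+\nabla\Xi\cdot\nabla\Lambda$ and $\Lambda_2=-\Lambda_1-\chi$. Therefore
\[
\partial_t\chi=\Delta\chi+\nabla\Xi\cdot\nabla\chi+(\Xi_{33}-\Xi_{23})\chi+\Lambda_1(\Xi_{13}-\Xi_{23}).
\]
Direct differentiation gives
\[
\Xi_{13}-\Xi_{23}=\chi_1+\chi_2+2(\ell^2_{13}-\ell^1_{23}),\qquad G_2\,\ell^2_{13}=G_1\,\ell^1_{23}-K_{12}\chi.
\]
Consequently, for some bounded coefficients $b$ and $c$,
\[
\partial_t\chi=\Delta\chi+b\cdot\nabla\chi+c\chi+2\Lambda_1\Bigl(\frac{G_1}{G_2}-1\Bigr)\ell^1_{23}.
\]
By \eqref{eq:euler} and (i), $\Lambda_1=\partial_1G_1/G_1+K_{12}/G_2>0$ and $\ell^1_{23}\ge0$. So the last term is nonnegative on $\{x_1\ge x_2\}$. The function $\chi$ is bounded, initially nonnegative, and zero on $\{x_1=x_2\}$. The maximum principle gives $\chi\ge0$.

\emph{Step 3: powers.} For $\tilde G=G^s$,
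\begin{equation}\label{eq:power}
\tilde G_a=sG^{s-1}G_a,\qquad\tilde K_{ab}=sG^{s-1}\Bigl(K_{ab}+(1-s)\frac{G_aG_b}G\Bigr).
\end{equation}
Since $\partial_b\partial_c\log G\le0$ for $b\ne c$, property (i) is preserved. The first two inequalities of (ii) follow from \eqref{eq:power}, and $\chi$ is unchanged. For the fourth, on $\{x_1\ge x_2\}$ we have $D_{12}G\ge0$, $D_{12}K_{12}\le0$ and
\[
D_{12}\log(G_1G_2)=2K_{12}\bigl(G_1^{-1}-G_2^{-1}\bigr)-\chi\le0.
\]
So $D_{12}\tilde K_{12}\le0$ by \eqref{eq:power}.

The first and third inequalities of (iii) follow from \eqref{eq:power} and $w\cdot J\ge0$. For the second, the chain rule and \eqref{eq:euler} give
\[
\cV(\partial)G^s=sG^{s-1}\cV(\partial)G+3s(1-s)G^{s-2}Y+s(1-s)(2-s)G^{s-3}\cV(\nabla G),
\]
where
\[
Y=(G_1-G_2)(K_{12}-K_{13})-(G_2-G_3)(K_{13}-K_{23}).
\]
On $\cW$ we have $\cV(\nabla G)\ge0$ by (ii). By (ii) and (iii),
\[
w_1(G_1-G_2)\ge w_3(G_2-G_3)\ge0,\qquad w_3(K_{12}-K_{13})\ge w_1(K_{13}-K_{23})\ge0.
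\]
Multiplying these shows that $Y\ge0$ in the interior of $\cW$, and hence on $\cW$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{prop:pair}]
Put $x=rv$ and $x^*=(-x_3,-x_2,-x_1)$. Both points lie in $\cW\cap V$, and $x^*$ is a permutation of $-x$. Let $p=x_1-x_2$ and $q=x_2-x_3$. Then $p\ge q$, because $x_2\le0$, and passing to $x^*$ exchanges $p$ and $q$. The rotation generated by $w$ decreases the middle coordinate in $\cW$, so it carries $x^*$ to $x$ within $\cW$. Since $w\cdot\nabla G\ge0$, we get $G(x)\ge G(x^*)$, the first claim.

Put $M_{ab}=K_{ab}+G_aG_b/G$ and $L=M_{12}-M_{23}$. By Lemma~\ref{lem:cone}, on $\cW$,
\begin{equation}\label{eq:Mconvex}
L\ge0,\qquad(p+q)M_{13}\le pM_{12}+qM_{23}.
\end{equation}
The Hessian of $\log G$ has zero row sums, so $G\,\partial_\xi^2\log G=\sum_{a<b}M_{ab}(\xi_a-\xi_b)^2$. We apply this with $\xi=v$ and with $\xi=v^\perp=\pm w/(\sqrt3\,r)$, and then use \eqref{eq:Mconvex}:
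\begin{align*}
\tfrac32r^2G(x)\Theta(r)&=(p^2-2pq-2q^2)M_{12}+(p^2+4pq+q^2)M_{13}+(q^2-2pq-2p^2)M_{23}\\
&\le\gamma\,L(x),\qquad\text{where }\gamma=\frac{(p-q)(2p+q)(p+2q)}{p+q}\ge0.
\end{align*}
The same computation at $x^*$ gives $\frac32r^2G(x^*)\Theta(-r)\le-\gamma L(x^*)\le0$. This is the second claim. The third follows once we show that $L(x)\le L(x^*)$.

We claim that $\partial_2L\ge\frac\mu2L$ in the interior of $\cW$. Write $L=(K_{12}-K_{23})+n$ with $n=G_2(G_1-G_3)/G$. Since $\partial_3K_{12}=\partial_1K_{23}$,
\[
(2\partial_2-\mu)(K_{12}-K_{23})=(\partial_2-\partial_1-\partial_3)(K_{12}-K_{23})=-D_{12}K_{12}-D_{23}K_{23}\ge0.
\]
Next, $G_1>G_3$ when $x_1>x_3$, because $D_{13}(G_1-G_3)>0$ by \eqref{eq:euler}. So $n>0$ and
\[
\partial_2\log n=\mu+\frac{K_{12}+K_{23}}{G_2}-\frac{K_{12}-K_{23}}{G_1-G_3}-\frac{G_2}G.
\]
By (ii) we have $G_1K_{23}\ge G_3K_{12}$. Hence $(K_{12}-K_{23})/(G_1-G_3)\le K_{12}/G_1\le K_{12}/G_2$. Also $G_2/G\le\mu/2$, since $G_2\le G_1$. Thus $\partial_2\log n\ge\mu/2$, and the claim follows.

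Finally, $x^*-x=|x_2|(-1,2,-1)$, and the segment from $x$ to $x^*$ lies in $\cW$. The derivative of $L$ in the direction $(-1,2,-1)$ is $3\partial_2L-\mu L\ge0$. Therefore $L(x)\le L(x^*)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}

Let $D(\cdot\|\cdot)$ denote relative entropy, and put $a_\kappa=1-2/\kappa$. We have
\[
\|C_d\|^2=a_\kappa|d|^2+\kappa^{-2}=\frac{\kappa-1}{\kappa^2}+a_\kappa|d-u|^2.
\]
So the annealed free energy of $\bar H_N$ on $\Sigma^d$ is
\begin{equation}\label{eq:ann}
A(\beta,d)=A(\beta)+\frac{\beta^2a_\kappa}2|d-u|^2-D(d\|u),
\end{equation}
and $F(\beta,d)\le A(\beta,d)$. The theorem rests on two lemmas.

\begin{lemma}\label{lem:balanced}
For $\kappa\in\{3,4\}$, we have $F(\beta,u)=A(\beta)$ if and only if $\beta\le\kappa/\sqrt2$.
\end{lemma}

\begin{lemma}\label{lem:sphere}
Let $\Gamma(y)=\int_1^{y\vee1}\frac{(x-1)^2}{2x}\,\mathrm dx$. For all $\kappa\ge3$, $\beta\ge0$ and $d\in\mathcal D_\kappa$,
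\[
F(\beta,d)\le A(\beta,d)-\Gamma\bigl(\sqrt2\,\beta\lambda(d)\bigr),\qquad\text{where }\lambda(d)=\frac1\kappa+\frac{\kappa-2}{\kappa-1}\Bigl(\max_ad_a-\frac1\kappa\Bigr).
\]
\end{lemma}

Lemma~\ref{lem:sphere} is proved in Appendix~\ref{sec:deferred}.

\begin{proof}[\bf Proof of Theorem~\ref{thm:exact}]
By Lemma~\ref{lem:balanced} and Theorem~\ref{thm:three}, it remains to show that $F(\beta,d)\le A(\beta)$ for $\kappa=4$ and $\beta^2\le8$. Put $s=\max_ad_a$ and $\delta=s-\frac14$, so that $\lambda(d)=\frac14+\frac23\delta$. By Lemma~\ref{lem:sphere},
\[
F(\beta,d)-A(\beta)\le\mathcal E:=\frac{\beta^2}4|d-u|^2-D(d\|u)-\Gamma\bigl(\sqrt2\,\beta\lambda(d)\bigr).
\]
For $0<\beta^2\le8$, the derivative of $\mathcal E$ with respect to $\beta^2$ is
\[
\tfrac14|d-u|^2-\tfrac12\Bigl(\lambda(d)-\frac1{\sqrt2\beta}\Bigr)_+^2\ge\tfrac13\delta^2-\tfrac29\delta^2\ge0.
\]
So we may take $\beta^2=8$.

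Consider a maximizer of $\mathcal E$ with $s$ fixed, ordered so that $d_1\ge\dots\ge d_4$. Then $d_2+d_4\le\frac12$. If $d_2>d_4$, then
\[
\log(d_2/d_4)>\frac{2(d_2-d_4)}{d_2+d_4}\ge4(d_2-d_4),
\]
so moving mass from $d_2$ to $d_4$ increases $\mathcal E$. Hence $d_2=d_3=d_4$. With $x=\frac83\delta$, this leaves
\[
\mathcal E(\delta)=\tfrac83\delta^2-s\log(4s)-(1-s)\log\tfrac{4(1-s)}3-\Gamma(1+x).
\]
We have $\mathcal E(0)=\mathcal E'(0)=0$ and
\[
\mathcal E''(\delta)=\frac{16}3-\frac1{s(1-s)}-\frac{32}9\Bigl(1-\frac1{(1+x)^2}\Bigr).
\]
If $x\le1$, the bound $s(1-s)\le\frac3{16}(1+x)$ gives $\mathcal E''\le\frac{16x(x-1)}{9(1+x)^2}\le0$. If $x\ge1$, the bound $s(1-s)\le\frac14$ gives $\mathcal E''\le\frac43-\frac83<0$. Thus $\mathcal E\le0$.
\end{proof}

To prove Lemma~\ref{lem:balanced}, let $a$ be uniform on $[\kappa]$ and let $z$ be an independent standard Gaussian vector in $V$. Define
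\[
Y_s=\sqrt{\kappa s}\,Pe_a+z,\qquad\mathsf g(s)=\frac\kappa{\kappa-1}\,\e\bigl|\e[Pe_a\mid Y_s]\bigr|^2.
\]
The following estimate is also proved in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:channel}
For $\kappa\in\{3,4\}$ and $s\in[0,1]$, we have $\int_0^s\mathsf g\le s^2/2$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:balanced}]
Put $\nu=2\beta^2/\kappa$ and $\varphi(x)=\log\sum_ae^{x_a}$ on $V$. For the path $Q^\star$, the Parisi equation reads $\partial_t\Phi+\frac\nu2(\Delta\Phi+m|\nabla\Phi|^2)=0$, and $\cP(Q^\star,1)=A(\beta)$.

We have $\Delta\varphi(0)=(\kappa-1)/\kappa$ and $\Delta^2\varphi(0)=-2(\kappa-1)/\kappa^2$. A Taylor expansion therefore gives
\[
\cP(Q^\star,\1_{[q,1]})=A(\beta)+\frac{\nu(\kappa-1)}{4\kappa}\Bigl(1-\frac\nu\kappa\Bigr)q^2+O(q^3).
\]
Hence $F(\beta,u)<A(\beta)$ when $\nu>\kappa$, that is, when $\beta>\kappa/\sqrt2$.

Now let $0<\nu\le\kappa$. Let $B$ be a Brownian motion in $V$, and solve
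\[
\mathrm dX_t=\nu\alpha_t\,\mathrm dt+\sqrt\nu\,\mathrm dB_t,\qquad\alpha_t=\nabla\varphi(X_t),\qquad X_0=0.
\]
By Girsanov's theorem, $X$ has the law of $(\nu tPe_a+\sqrt\nu B_t)_t$, and $\alpha_t$ is the posterior mean of $Pe_a$. So $\alpha$ is a martingale with $\e|\alpha_t|^2=\frac{\kappa-1}\kappa\mathsf g(\nu t/\kappa)$.

Given $m$, put $X^m_t=\sqrt\nu B_t+\nu\int_0^tm\alpha$. It\^o's formula for $\Phi(t,X_t^m)$ gives
\[
\Phi(0,0)\ge\e\varphi(X_1^m)-\frac\nu2\int_0^1m(t)\,\e|\alpha_t|^2\,\mathrm dt,
\]
with equality when $m\equiv1$. By the convexity of $\varphi$ and the martingale property,
\[
\e\varphi(X_1^m)\ge\e\varphi(X_1)-\nu\int_0^1(1-m(t))\,\e|\alpha_t|^2\,\mathrm dt.
\]
Combining these bounds,
\[
\cP(Q^\star,m)-A(\beta)\ge\frac{\nu(\kappa-1)}{2\kappa}\int_0^1(1-m(t))\bigl(t-\mathsf g(\nu t/\kappa)\bigr)\,\mathrm dt.
\]
The function $1-m$ is a nonnegative combination of indicators of intervals $[0,T]$. So the integral is nonnegative by Lemma~\ref{lem:channel}, and \eqref{eq:BS} completes the proof.
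\end{proof}

\section{Proof of Theorem~\ref{thm:many}}

We use the following form of \cite[Theorem 2.1]{EW90}: for all $p\in\mathcal D_\kappa$,
\begin{equation}\label{eq:EW}
D(p\|u)\ge c_\kappa|p-u|^2.
\end{equation}
Equality holds only at $u$ and at the permutations of $d^*=\bigl(1-\frac1\kappa,\frac1{\kappa(\kappa-1)},\dots,\frac1{\kappa(\kappa-1)}\bigr)$. Note also that $c_\kappa<\kappa/2$.

\begin{lemma}\label{lem:near}
If $\beta^2<\kappa c_\kappa$, then $F(\beta,d)\ge A(\beta,d)-O(|d-u|^4)$ as $d\to u$. In particular, $F(\beta,u)=A(\beta)$.
\end{lemma}

\begin{proof}
Fix $\beta^2<t_1<t_2<\kappa c_\kappa$ and a rational $d$ near $u$. Let $Z=\sum_{\sigma\in\Sigma^d}e^{\sqrt t\,\bar H_N(\sigma)}$, with Gibbs average $\la\cdot\ra$. Put
\[
f_N(t)=\frac1N\bigl(\log\e Z-\e\log Z\bigr),\qquad\Psi_N=\frac1N\log\Bigl(|\Sigma^d|^{-2}\sum_{\sigma,\sigma'\in\Sigma^d}e^{t_1N\|\bar R(\sigma,\sigma')\|^2}\Bigr).
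\]
Gaussian integration by parts gives $f_N'=\frac12\e\la\|\bar R\|^2\ra$. For $t<t_1$, two applications of Jensen's inequality give
\[
2(t_1-t)f_N'\le\frac1N\log\e\bigl[Z^2\la e^{(t_1-t)N\|\bar R\|^2}\ra\bigr]-\frac2N\e\log Z=2f_N+\Psi_N.
\]
So $(t_1-t)(2f_N+\Psi_N)$ is nonincreasing in $t$. Since $f_N(0)=0$, we get $2f_N(\beta^2)\le\beta^2\Psi_N/(t_1-\beta^2)$. By Stirling's formula,
\[
\limsup_{N\to\infty}\Psi_N\le\max_r\bigl\{t_1\|PrP\|^2-D(r\|dd^\intercal)\bigr\},
\]
where $r$ ranges over the couplings of $d$ with itself.

Fix $c\in(t_2/\kappa,c_\kappa)$. For $d$ close enough to $u$, we have $D(p\|d)\ge c|p-d|^2$ for all $p$. For $p$ near $u$ this follows from Taylor's theorem and $c<\kappa/2$, and elsewhere it follows from \eqref{eq:EW} by compactness. Applying it to each row of $r$, as in \cite{Kim26}, we get for $d$ near $u$
\[
D(r\|dd^\intercal)\ge\frac c{\max_ad_a}\|r-dd^\intercal\|^2\ge t_2\|r-dd^\intercal\|^2.
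\]
Also $\|PrP\|\le\|r-dd^\intercal\|+|d-u|^2$. So the maximum above is at most $\frac{t_1t_2}{t_2-t_1}|d-u|^4$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:many}(a) and (b)]
The interval in (a) is nonempty because $(\kappa-1)\log(\kappa-1)>\kappa$ for $\kappa\ge5$. For $\beta^2<\kappa c_\kappa$, Lemma~\ref{lem:near} and \eqref{eq:ann} give
\[
F(\beta,d)-F(\beta,u)\ge\frac{\beta^2a_\kappa-\kappa}2|d-u|^2+\frac{\kappa^2}6\sum_a(d_a-\kappa^{-1})^3-O(|d-u|^4).
\]
Take $d=u+\eps Pe_1$ with $\eps>0$ small. The cubic term is then positive, so the right-hand side is positive whenever $\beta^2\ge\kappa/a_\kappa=\kappa^2/(\kappa-2)$. This proves (a).

By continuity in $\beta$, it follows that $\hat\beta_\kappa<\kappa/\sqrt{\kappa-2}$. Lemma~\ref{lem:near} then shows that \eqref{eq:para} holds on $[0,\hat\beta_\kappa]$, and that
\begin{equation}\label{eq:hat}
\hat\beta_\kappa=\inf\{\beta:F(\beta)>A(\beta)\}.
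\end{equation}

It remains to show that $\hat\beta_\kappa>\beta_\kappa$. Since $\beta_\kappa^2a_\kappa/2=c_\kappa$, \eqref{eq:EW} gives $A(\beta,d)\le A(\beta)$ for all $\beta\le\beta_\kappa$. At $\beta=\beta_\kappa$, equality holds only at $u$ and at the permutations of $d^*$. We have $\lambda(d^*)>\frac12$ and $\beta_\kappa>\sqrt2$, so $\Gamma(\sqrt2\beta_\kappa\lambda(d^*))>0$. Thus at $\beta_\kappa$ the bound of Lemma~\ref{lem:sphere} is strictly less than $A(\beta_\kappa)$ for every $d\ne u$.

Because $c_\kappa<\kappa/2$, there is a neighborhood of $u$ on which $A(\beta,d)\le A(\beta)$ for all $\beta$ near $\beta_\kappa$. Outside this neighborhood, the strict bound persists for $\beta$ near $\beta_\kappa$ by compactness. So $F\le A$ on $[0,\beta_\kappa+\eta]$ for some $\eta>0$, and \eqref{eq:hat} proves (b).
\end{proof}

For part (c), let $h$ denote the binary entropy function. The Gaussian maximal inequality and Slepian's lemma give, for all $n\ge1$,
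\begin{equation}\label{eq:rhofacts}
\rho_{N,k}\le\sqrt{2h(k/N)},\qquad\rho_{nN,nk}\ge\rho_{N,k}.
\end{equation}
For the second bound, split the sites into $n$ blocks and restrict to sets with $k$ points in each. Then compare $H_{nN}$ with a sum of $n$ independent copies of $H_N$, which has the same variance and larger covariances.

\begin{lemma}\label{lem:gas}
For $\beta\ge4\rho_*$ and $1\le k\le N$,
\[
\frac1N\e\log\sum_{|S|=k}e^{\beta H_N(S)}\le\frac kN\beta\rho_*+h(2\rho_*/\beta).
\]
\end{lemma}

\begin{proof}
The logarithm equals $\beta\la H_N\ra$ plus the entropy of the Gibbs measure. Let $p_i=\la\1\{i\in S\}\ra$. Gaussian integration by parts gives
\[
k\rho_*\ge\e\la H_N\ra=\frac\beta N\e\la k^2-|S\cap S'|^2\ra\ge\frac{\beta k}N\e\sum_ip_i(1-p_i).
\]
The entropy is at most $\sum_ih(p_i)\le\sum_ih(2p_i(1-p_i))$. By concavity, its mean is at most $Nh(2\rho_*/\beta)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:many}(c)]
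Fix $\eta>0$, and fix $s_0\in(0,\frac12)$ with $\sqrt{2h(s_0)}\le\rho_*/8$. Let $\kappa$ be large, and put $\bar\beta=2\rho_*^{-1}\log\kappa$. Error terms $o(1)$ refer to $\kappa\to\infty$ and are uniform in $d$.

Call a color $a$ \emph{small} if $d_a\le\kappa^{-1/2}$, \emph{large} if $d_a>s_0$, and \emph{medium} otherwise. With $S_a=\{i:\sigma_i=a\}$, we have $H_N(\sigma)=\sum_aH_N(S_a)$. For $\beta\le\bar\beta$, \eqref{eq:rhofacts} gives
\begin{equation}\label{eq:medium}
\frac\beta N\e\max_{|S|=d_aN}H_N(S)\le\begin{cases}\frac14d_a\log\kappa,&a\text{ medium},\\ d_a\,o(1),&a\text{ small}.\end{cases}
\end{equation}

\emph{Step 1: if $\beta\le\bar\beta$ and no color is large, then $F(\beta,d)\le A(\beta)$.} Write $\bar H_N(\sigma)=\sum_aH_N(S_a)-\kappa^{-1}H_N([N])$. Bound each medium term by its maximum, and apply Jensen's inequality to the remaining sum. Its variance is $N(a_\kappa\sum_{\rm small}d_a^2+\kappa^{-2})$. With $\ell(x)=x\log(\kappa x)-x+\kappa^{-1}$, we obtain from \eqref{eq:ann} and \eqref{eq:medium}
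\[
F(\beta,d)-A(\beta)\le\sum_{\rm small}\Bigl(\frac{\beta^2}2(d_a-\kappa^{-1})^2-\ell(d_a)\Bigr)+\sum_{\rm medium}\Bigl(\frac{d_a}4\log\kappa-\ell(d_a)\Bigr).
\]
For small colors, $\ell(d_a)\ge\frac12\sqrt\kappa\,(d_a-\kappa^{-1})^2$. For medium colors, $\ell(d_a)\ge d_a(\frac12\log\kappa-1)$. So every term is nonpositive.

\emph{Step 2: the lower bound on $\hat\beta_\kappa$.} Let $\beta_-=(\log\kappa-\eta)/\rho_*$. Suppose that the large, medium and small colors have total masses $s>s_0$, $s'$ and $s''$. Sum freely over the sets $S_a$ of the large colors. There are at most $1/s_0$ of them, so by Lemma~\ref{lem:gas} they contribute at most $s\beta_-\rho_*+o(1)$. The colorings of the remaining sites have exponential growth rate
\[
(s'+s'')\log(s'+s'')-\sum_{a\text{ not large}}d_a\log d_a\le s'\bigl(1+\tfrac12\log\kappa\bigr)+s''\log\kappa.
\]
By \eqref{eq:medium}, their energy contributes at most $\frac14s'\log\kappa+o(1)$. Hence
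\[
F(\beta_-,d)\le s\beta_-\rho_*+(1-s)\log\kappa+o(1)\le\log\kappa-s_0\eta+o(1).
\]
By monotonicity, $F(\beta,d)<\log\kappa\le A(\beta)$ for all $\beta\le\beta_-$. Together with Step 1 and \eqref{eq:hat}, this gives $\hat\beta_\kappa\ge\beta_-$.

\emph{Step 3: the upper bound.} Let $\beta_+=(\log\kappa+\eta)/\rho_*$. Choose $(N,k)$ with $\rho_{N,k}\ge(1-\kappa^{-1})\rho_*$. By \eqref{eq:rhofacts}, $s=k/N\ge s_0$, and we may let $N\to\infty$ with $s$ fixed.

Give color $1$ to a maximizer $S$ in \eqref{eq:rho}, and average over the colorings of $S^c$ by the other $\kappa-1$ colors. The average energy is $H_N(S)+(\kappa-1)^{-1}H_N(S^c)$, up to diagonal terms of size $O(\sqrt N)$. By symmetry of the disorder, $\e H_N(S^c)\ge-\rho_*N$. Jensen's inequality now gives
\[
F(\beta_+)\ge(1-s)\log(\kappa-1)+s\beta_+\rho_*-o(1)\ge\log\kappa+s_0\eta-o(1).
\]
Since $A(\beta_+)=\log\kappa+o(1)$, we conclude that $\hat\beta_\kappa\le\beta_+$. As $\eta$ was arbitrary, the asymptotic formula follows.

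\emph{Step 4: the symmetry stays broken.} By \eqref{eq:hat}, there are $\beta_0\le\bar\beta$ arbitrarily close to $\hat\beta_\kappa$, and profiles $d$, with $F(\beta_0,d)>A(\beta_0)\ge F(\beta_0,u)$. By Step 1, $d$ has a large color, so $F(0,d)\le\log2+(1-s_0)\log\kappa$. By convexity, the slope of $F(\cdot,d)$ on $[\beta_0,\infty)$ is at least
\[
\frac{s_0\log\kappa-\log2}{\bar\beta}\ge\frac{s_0\rho_*}4.
\]
The slope of $F(\cdot,u)$ is at most $\GSE_\kappa^\bal$. The Gaussian maximal inequality for $\bar H_N$ bounds this by $\sqrt{2\kappa^{-1}\log\kappa}=o(1)$. Thus $F(\beta,d)-F(\beta,u)$ is positive and grows at least linearly for $\beta\ge\beta_0$. So color symmetry is broken on $[\beta_0,\infty]$.
\end{proof}

\appendix
\section{Deferred proofs}\label{sec:deferred}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sphere}]
We may assume that $\beta>0$ and that $d$ is rational. Let $\lambda_j$ be the positive eigenvalues of $C_d$, and put $y_j=\sqrt2\beta\lambda_j$. The matrix $W=(g+g^\intercal)/\sqrt{2N}$ is a GOE matrix with limiting spectrum $[-2,2]$. For $\sigma\in\Sigma^d$, the singular value decomposition of the $\kappa\times N$ matrix $P\sigma$ gives
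\[
\beta\bar H_N(\sigma)=\frac N2\sum_jy_j\,o_j^\intercal Wo_j
\]
with orthonormal vectors $o_j=o_j(\sigma)$. By orthogonal invariance and Jensen's inequality,
\[
\e\log\sum_{\sigma\in\Sigma^d}e^{\beta\bar H_N(\sigma)}\le\log|\Sigma^d|+\e\log\mathcal I,
\]
where $\mathcal I$ is the average of $\exp(\frac N2\sum_jy_jo_j^\intercal Wo_j)$ over a Haar-distributed frame.

Realize this frame by applying the Gram--Schmidt procedure to i.i.d.\ vectors $\xi_j\sim\mathcal N(0,I/N)$. The event $\{\max_j|\xi_j-o_j|\le\eps\}$ is independent of the frame, and its probability tends to one. Fix numbers $z_j>2$. On the event $\{\|W\|_{\rm op}<\min_jz_j\}$,
\begin{align*}
\mathcal I&\le e^{O(\eps)N}\prod_j\e_\xi\exp\frac N2\bigl[y_j\xi_j^\intercal W\xi_j-(y_jz_j-1)(|\xi_j|^2-1)\bigr]\\
&=e^{O(\eps)N}\prod_je^{N(y_jz_j-1)/2}\det\bigl(y_j(z_j-W)\bigr)^{-1/2}.
\end{align*}
The complementary event is negligible, since $\log\mathcal I\le CN\|W\|_{\rm op}$.

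For $z=b+1/b$ with $b\in(0,1)$, the integral of $\log(z-x)$ against the semicircle law is $b^2/2-\log b$. So the $j$th factor has exponential growth rate
\[
\tfrac12\bigl[y_j(b+1/b)-1-\log(y_j/b)-b^2/2\bigr].
\]
As $b\to y_j\wedge1$, this tends to $y_j^2/4-\Gamma(y_j)$. Since $\sum_jy_j^2/4=\frac{\beta^2}2\|C_d\|^2$, we obtain $F(\beta,d)\le A(\beta,d)-\sum_j\Gamma(y_j)$. Finally, testing $C_d$ on $Pe_a$ for a most frequent color $a$ shows that $\max_j\lambda_j\ge\lambda(d)$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:channel}]
\emph{Three colors.} By Girsanov's theorem, $\int_0^s\mathsf g$ is the relative entropy of $Y_s$ with respect to $z$. Let $f$ be the density of $Y_s$, and let $f_0$ be the density of $\sqrt{1+s}\,z$. Put $y=s(1+s)/(1+2s)$. Jensen's inequality and a Gaussian integration give
\begin{align*}
\int_0^s\mathsf g&=s-\log(1+s)+\int f\log\frac f{f_0}\le s-\log(1+s)+\log\int\frac{f^2}{f_0}\\
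&=\log\frac{1+s}{1+2s}-s+2y+\log\frac{e^{2y}+2e^{-y}}3.
\end{align*}
For $y\ge0$, the third derivative in $y$ of the last term is $27q(1-q)(1-2q)$ for some $q\ge\frac13$, so it is at most $2$. The last term is therefore at most $y^2+y^3/3$. Let $E(s)$ be the resulting upper bound. Then $E(0)=0$, and for $s\in[0,1]$,
\[
s-E'(s)=\frac{s^3(1+5s+7s^2-2s^4)}{(1+s)(1+2s)^4}\ge0.
\]

\emph{Four colors.} In suitable coordinates, $Y_s=\sqrt s\,\eta+z$, where $\eta$ is uniform on $\{\eta\in\{\pm1\}^3:\eta_1\eta_2\eta_3=1\}$. In these coordinates $\mathsf g(s)=\e(\e[\eta_1\mid Y_s])^2$. Let $\e'$ denote expectation when $\eta$ is instead uniform on $\{\pm1\}^3$. Put $t_i=\tanh(\sqrt s\,Y_{s,i})$ and $T=t_1t_2t_3$.

The law of $Y_s$ has density $1+T$ with respect to its law under $\e'$, and $\e[\eta_1\mid Y_s]=(t_1+t_2t_3)/(1+T)$. Under $\e'$, the $t_i$ are independent and symmetric. Hence
\[
1-\mathsf g(s)=\e'\frac{(1-t_1^2)(1-t_2^2t_3^2)}{1+T}=\e'\frac{(1-t_1^2)(1-t_2^2t_3^2)}{1-T^2}\ge(1-q)(1-q^2),
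\]
where $q=q(s)=\e\tanh^2\zeta$ and $\zeta\sim\mathcal N(s,s)$. Gaussian integration by parts and the identities $\e\tanh^{2k-1}\zeta=\e\tanh^{2k}\zeta$ give $q'=1-2q+\e\tanh^4\zeta$.

We claim that $\e\tanh^4\zeta\le3q^2$. The variables $X=q^{-1}\tanh^2\zeta$ and $X'=\zeta^2/\e\zeta^2$ have mean one and increase with $|\zeta|$, while $X/X'$ decreases with $|\zeta|$. Let $c$ be the value of $X+X'$ where they cross. Then $(X-X')(X+X'-c)\le0$, so $\e X^2\le\e X'^2\le3$, as claimed. It follows that
\[
(q+q^2-q^3)'\le(1-2q+3q^2)(1+2q-3q^2)=1-(2q-3q^2)^2\le1.
\]
Therefore $\mathsf g(s)\le q+q^2-q^3\le s$, and integration completes the proof.
\end{proof}

\end{document}
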